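\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\def\U{\mathcal U}
\def\C{\mathcal C}
\def\PP{\mathbb P}
\def\Ga{\mathbb G_a}
\def\Gm{\mathbb G_m}
\def\GL{\operatorname{GL}}
\def\PGL{\operatorname{PGL}}
\def\DCF{\operatorname{DCF}}
\def\ccm{\operatorname{CCM}}
\def\dcl{\operatorname{dcl}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\cb{\operatorname{Cb}}
\def\RM{\operatorname{RM}}
\def\aut{\operatorname{Aut}}
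\def\Lie{\operatorname{Lie}}
\def\nmdeg{\operatorname{nmdeg}}

\title[Bounding nonminimality without classification]{Bounding nonminimality\\ without classifying group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03C45, 14L30, 12H05, 32J99}

\begin{document}

\begin{abstract}
Freitag and Moosa proved that, in differentially closed fields and in compact complex manifolds, the degree of nonminimality of a finite rank type is at most its $U$-rank plus $1$.
With Jaoui they later lowered the bound to $2$.
Both proofs rest on classification theorems for algebraic group actions.
A proof of the bound $2$ is given in which these are replaced by a short argument about a curve preserved by a Borel subgroup.
Independently, the Borovik-Cherlin conjecture for algebraic and meromorphic groups is derived from a dimension count.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
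\tableofcontents

\section{Introduction}

\noindent
To show that an algebraic differential equation is strongly minimal one has to exclude infinite subvarieties of lower order over every differential field extension.
This becomes more tractable if only extensions generated by a few solutions need to be examined; see~\cite{DF} for an application to generic equations.
Freitag and Moosa~\cite{FM} introduced an invariant that counts how many solutions are needed.

\begin{definition*}
Let $p\in S(A)$ be a stationary type with $U(p)>1$.
Its {\em degree of nonminimality}, $\nmdeg(p)$, is the smallest $k$ for which there are $a_1,\dots,a_k\models p$ such that some extension of $p$ to $Aa_1\cdots a_k$ is nonalgebraic and forks over $A$.
When $U(p)\leq 1$ one puts $\nmdeg(p)=0$.
\end{definition*}

The main theorem of~\cite{FM} is the inequality $\nmdeg(p)\leq U(p)+1$ for differentially closed fields of characteristic zero ($\DCF_0$) and for compact complex manifolds ($\ccm$).
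We give a simpler proof of it, in the sharp form due to Freitag, Jaoui and Moosa~\cite{FJM}.

\begin{customthm}{A}
\label{A}
Let $p$ be a stationary type of finite rank in $\DCF_0$ or in $\ccm$.
Then $\nmdeg(p)\leq 2$, and $\nmdeg(p)\leq U(p)+1$.
\end{customthm}

This is proved as Theorem~\ref{bound} below.
Types of degree exactly $2$ are constructed in~\cite[\S4.2]{FM}.

Both earlier proofs reduce to a type internal to an algebraically closed field, and then identify the action of its binding group.
In~\cite{FM} the action is shown to be generically highly transitive, and is identified using the O'Nan-Scott theorem of Macpherson and Pillay~\cite{MP95} and Popov's analysis of simple groups~\cite{Popov}.
In~\cite{FJM}, the shortest proof we know of, a further reduction makes the action $2$-transitive.
Knop's classification of such actions~\cite{Knop} then says that the space is affine or projective, and the line through two points yields the forking extension.

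Our point is that there is no need to identify the action, or even to make it multiply transitive.
It is enough to know the following:
\begin{quote}
{\em A connected linear algebraic group fixing two points of a variety of dimension at least two preserves an infinite proper subvariety.}
\end{quote}
In the setting we need, the reason fits in a few lines.
Call the group $H$ and the points $a,b$.
A Borel subgroup preserves some curve $C$ through $a$, and $HC$ is closed.
If $C$ misses $b$ then so does $HC$.
If $C$ contains $b$ then a comparison of weights shows that $HC=C$.
Either way $HC$ is the required subvariety.
The details use neither root systems nor the structure theory of reductive groups.

The displayed statement is not new.
For normal varieties it follows from a result of Koll\'ar and Landesman~\cite[Proposition~16]{KL}, whose proof ends with a self-intersection argument on a ruled surface.
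Complete complex varieties with an isolated point outside an open orbit were described earlier by Akhiezer~\cite{Akh}.
We prove what we need from scratch.
The model-theoretic frame is taken from~\cite{FM,FJM}, and as there we rely on the Zilber dichotomy and the binding group theorem.
What we contribute is the use of the fixed point statement in place of classification, together with the elementary proof of it given here.

\medskip
On the way to their bound, Freitag and Moosa verified a conjecture of Borovik and Cherlin~\cite{BC} in characteristic zero and in $\ccm$; this is~\cite[Theorem~C]{FM}.
Karhum\"aki and Ramsey~\cite{KR} have since treated all characteristics, using the O'Nan-Scott theorem, a theorem on double cosets, and a case analysis of Dynkin diagrams.
The conjecture plays no part in our proof of Theorem~\ref{A}, but these cases of it also have a short proof, with none of those ingredients.
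An action on a set $S$ is {\em generically $k$-transitive} if there is an orbit in $S^k$ whose complement has smaller Morley rank than $S^k$.

\begin{customthm}{B}
\label{B}
Let $G$ be a connected group acting faithfully, transitively and generically $(n+2)$-transitively on a set $S$ of Morley rank $n>0$.
If the action is definable in an algebraically closed field, or in $\ccm$, then it is definably isomorphic to that of $\PGL_{n+1}$ on $\PP^n$.
\end{customthm}

See Theorems~\ref{bcacf} and~\ref{bcccm}.
We do not revisit the conditional bound of~\cite[Theorem~B]{FM}, which concerns more general theories.

The paper is arranged as follows.
Section~\ref{prelim} lists the background results we quote.
Section~\ref{fixed} proves the fixed point statement, and Section~\ref{nonmin} deduces Theorem~\ref{A}.
Theorem~\ref{B} is proved in Section~\ref{bc}, which does not depend on Sections~\ref{fixed} and~\ref{nonmin}.

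\section{Preliminaries on internality and algebraic groups}
\label{prelim}

\noindent
Let $\U$ be a large saturated model of a complete, possibly many-sorted, theory $T$.
We allow imaginaries throughout.

\begin{assumption}
\label{setting}
$T$ is totally transcendental, and there is a $0$-definable algebraically closed field $\C$ such that
\begin{itemize}
\item[(i)] every subset of $\C^m$ definable with parameters in $\U$ is constructible, and
\item[(ii)] every minimal type that is not locally modular is nonorthogonal to $\C$.
\end{itemize}
\end{assumption}

This holds in $\DCF_0$ with $\C$ the constants, and in $\ccm$ with $\C$ the interpretation of the complex field; see~\cite{PZ} and~\cite{ret} respectively.
By~(i) and elimination of imaginaries for algebraically closed fields, a $D$-definable subset of $\C^m$ is constructible over the field $\dcl(D)\cap\C$.
In particular, if it is nonempty then it has a point in $\acl(D)$.

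We use two groups of standard facts from stability theory.

\begin{fact}
\label{stability}
Let $p=\tp(a/A)$ be stationary, nonalgebraic and of finite rank.
\begin{itemize}
\item[(a)] $p$ is nonorthogonal to some minimal type.
\item[(b)] If $p$ is nonorthogonal to a member of an $A$-invariant family $\mathcal P$ of partial types, then $\tp(e/A)$ is $\mathcal P$-internal for some $e\in\dcl(Aa)\setminus\acl(A)$.
\item[(c)] If $p$ is almost internal to a family of locally modular minimal types then it is one-based, so that $\cb(\stp(a/D))\in\acl(Aa)$ for all $D\supseteq A$.
\end{itemize}
\end{fact}

For~(a) and~(b) see~\cite[\S2.5 and~7.4.6]{GST}, and for~(c) see~\cite[Chapter~2]{GST} and~\cite{Wagner}.
Write $\aut_D(\U/\C)$ for the group of automorphisms fixing $D\cup\C$ pointwise.

\begin{fact}
\label{binding}
\begin{itemize}
\item[(a)] Tuples with the same type over $D\cup\C$ are conjugate under $\aut_D(\U/\C)$, and a definable set preserved by this group is definable over $D\cup\C$.
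\item[(b)] Let $p\in S(A)$ be stationary and $\C$-internal, and let $G$ be its {\em binding group}, the group of permutations of $S=p(\U)$ induced by $\aut_A(\U/\C)$.
If $G$ is transitive then $S$, $G$ and the action are definable, and $(G,S)$ is definably isomorphic, over additional parameters, to an action definable in the field $\C$.
\end{itemize}
\end{fact}

Part~(a) is stable embeddedness~\cite[Appendix]{CH}.
Part~(b) is the binding group theorem~\cite[7.4.8]{GST} combined with Assumption~\ref{setting}(i).

As for groups, one that is definable in an algebraically closed field may be regarded as an algebraic group, and its definable subgroups are then closed~\cite[Chapter~4]{Poizat}.
A connected algebraic group modulo its centre is linear~\cite[Theorem~13]{Ros}, so a connected algebraic group with finite centre is linear.
For Theorem~\ref{A} the only other ingredients are these textbook facts about a connected linear algebraic group $H$, all in~\cite[Chapters~5 and~6]{Springer}:
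\begin{itemize}
\item Every closed subgroup is the stabiliser of a line in some representation.
\item If $B$ is a Borel subgroup then $H/B$ is complete, and $B$ maps onto every solvable quotient of $H$.
\item If $H$ is solvable then it has an eigenvector in every nonzero representation (Lie-Kolchin). If it is also nontrivial then it contains a copy of $\Ga$ or $\Gm$.
\end{itemize}

\section{Actions with two fixed points}
\label{fixed}

\noindent
Here we work over an algebraically closed field $F$ of any characteristic.

\begin{proposition}
\label{twopoints}
Let $V$ be a representation of a connected linear algebraic group $H$, and let $X\subseteq\PP(V)$ be an irreducible, locally closed, $H$-invariant subvariety with $\dim X\geq 2$.
If $H$ fixes distinct points $a,b\in X$ then it preserves a closed subset $Z\subseteq X$ with $0<\dim Z<\dim X$.
\end{proposition}

\begin{proof}
Put $N=[H,H]$.
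Choose a Borel subgroup $B_0$ of $N$, and a Borel subgroup $B$ of $H$ containing it.
As $H/N$ is commutative, $H=NB$.

We first find a $B$-invariant irreducible closed curve $C\subseteq X$ through $a$.
Suppose $Y\subseteq X$ is closed, irreducible and $B$-invariant, with $a\in Y$ and $\dim Y\geq2$.
The linear forms on the span of $Y$ that vanish at $a$ make up a nonzero representation of $B$.
Let $f$ be an eigenvector in it.
Any irreducible component of $Y\cap\{f=0\}$ through $a$ has dimension $\dim Y-1$, and is $B$-invariant because $B$ is connected.
Starting from $Y=X$ and repeating, we arrive at $C$.

Let $Z=HC$, an infinite $H$-invariant set.
It is the projection to $X$ of the closed set
$$\{(hB,x)\in H/B\times X: h^{-1}x\in C\},$$
so it is closed, by completeness of $H/B$.
If $b\notin C$ then $b\notin Z$, as $H$ fixes $b$, and we are done.
We assume that $b\in C$, and finish by showing that $Z=C$.

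Let $W\leq V$ be the span of $C$, and write $a=[u]$ and $b=[w]$ with $u,w\in W$.
Since $H$ acts on these two lines by characters, $N$ fixes the vectors $u$ and $w$.
We claim that $B_0$ acts trivially on $W$.
If not, its image in $\GL(W)$ contains a group $R$ isomorphic to $\Ga$ or $\Gm$, which preserves $C$ and fixes $u$ and $w$.
Now $R$ moves some point $[v]\in C$.
For otherwise the irreducible curve $C$ would lie in a single eigenspace of $R$, necessarily that of $u$, and $R$ would be trivial on $W$.
The orbit map $t\mapsto t[v]$ therefore extends to a surjection from $\PP^1$ onto the closure of $C$.
The fixed points $a$ and $b$ are not in the orbit, so they are the images of two points of $\PP^1\setminus R$.
Hence $R=\Gm$, and $a,b$ are the limits of $t[v]$ at $0$ and $\infty$, in some order.
These limits are the lines spanned by the components of $v$ of lowest and of highest weight.
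But $u$ and $w$ both have weight zero.
So $v$ has weight zero and is fixed by $R$, a contradiction that proves the claim.

For each vector in $W$, the orbit map $N\to V$ thus factors through the complete connected variety $N/B_0$, and so is constant.
Hence $N$ fixes $C$ pointwise, and $Z=NBC=C$.
\end{proof}

We write $G_a$ and $G_{a,b}$ for pointwise stabilisers.

\begin{corollary}
\label{homogeneous}
Let $(G,S)$ be a faithful transitive action definable in $F$, where $S$ has Morley degree one and $\dim S\geq2$.
For any distinct $a,b\in S$, the group $G_{a,b}$ preserves a definable set $Z\subseteq S$ with $0<\dim Z<\dim S$.
\end{corollary}

\begin{proof}
It suffices to find such a set preserved by the connected component $H$ of $G_{a,b}$, since we can then take the union of its finitely many $G_{a,b}$-translates.
The $G^\circ$-orbits all have dimension $\dim S$, so there is only one.
We may therefore assume that $G$ is connected.

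The centre of $G$ acts freely, the action being faithful and transitive.
If the centre is infinite then the orbit of $a$ under it is an infinite definable set fixed pointwise by $H$, and any one-dimensional definable subset of this orbit will do.
Otherwise $G$ is linear, and $G_a$ is the stabiliser of a point in some $\PP(V)$.
The orbit $X$ of that point is irreducible, locally closed, and in definable equivariant bijection with $S$.
Apply Proposition~\ref{twopoints}.
\end{proof}

\section{The bound on the degree of nonminimality}
\label{nonmin}

\noindent
Assumption~\ref{setting} is in force in this section.
The reduction in the following lemma comes from~\cite{FM,FJM}, where it is derived from~\cite[Proposition~2.3]{MP14}.
We include a proof.

\begin{lemma}
\label{reduction}
Let $p\in S(A)$ be stationary with $1<U(p)<\omega$, and suppose it has no nonalgebraic forking extension over $A$ together with one of its realisations.
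Then $p$ is interalgebraic with a stationary $\C$-internal type $q\in S(A)$ whose binding group is transitive on $q(\U)$.
\end{lemma}

\begin{proof}
Fix $a\models p$.
We have
\begin{equation}
\tag{$*$}
e\in\acl(Aa)\setminus\acl(A)\implies a\in\acl(Ae).
\end{equation}
Indeed, let $a'$ realise $\stp(a/Ae)$ independently of $a$ over $Ae$.
Then $\tp(a'/Aa)$ forks over $A$, since $e$ is algebraic over both $Aa$ and $Aa'$.
By hypothesis $a'\in\acl(Aa)$.
Independence gives $a'\in\acl(Ae)$, and hence $a\in\acl(Ae)$.

It follows that $p$ is not one-based.
For take $D\supseteq A$ with $\tp(a/D)$ a nonalgebraic forking extension of $p$, and let $e=\cb(\stp(a/D))$.
Then $e\notin\acl(A)$ and $a\notin\acl(Ae)$, so $e\notin\acl(Aa)$ by~($*$).

Let $r$ be a minimal type nonorthogonal to $p$.
By Fact~\ref{stability}(b) and~($*$), $p$ is almost internal to the family of $A$-conjugates of $r$.
By Fact~\ref{stability}(c), $r$ is not locally modular.
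So $r$, and therefore $p$, is nonorthogonal to $\C$.
Applying Fact~\ref{stability}(b) again gives $e\in\dcl(Aa)\setminus\acl(A)$ with $q=\tp(e/A)$ internal to $\C$.
This type is stationary because $p$ is, and is interalgebraic with $p$ by~($*$).

Finally, any $c\in\dcl(Ae)\cap\C$ lies in $\acl(A)$, or else~($*$) would give $U(p)\leq U(c/A)=1$.
By stationarity $c\in\dcl(A)$.
So every $Ae$-definable subset of $\C^m$ is $A$-definable, which means that all realisations of $q$ have the same type over $A\cup\C$.
Transitivity follows from Fact~\ref{binding}(a).
\end{proof}

It remains to turn an invariant set into a forking extension.
We do this as in~\cite[\S2]{FJM}, removing the parameters from $\C$ by specialisation as in~\cite[Proposition~7.1]{FM}.

\begin{theorem}
\label{bound}
Under Assumption~\ref{setting}, every stationary type $p\in S(A)$ of finite rank satisfies $\nmdeg(p)\leq2$ and $\nmdeg(p)\leq U(p)+1$.
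\end{theorem}

\begin{proof}
If $U(p)\leq1$ then $\nmdeg(p)=0$.
So suppose $U(p)\geq2$, in which case only the first inequality needs proof.
We may assume that one realisation does not suffice, and take $q$ as in Lemma~\ref{reduction}.
If $e_1,e_2,e_3\models q$ and $\tp(e_3/Ae_1e_2)$ is a nonalgebraic forking extension of $q$, then choosing $a_i\models p$ with $\acl(Aa_i)=\acl(Ae_i)$ gives the same configuration for $p$.
So we may assume that $p=q$.

Let $G$ be the binding group.
By Fact~\ref{binding}(b) the set $S=p(\U)$ is definable.
It has Morley degree one, and Morley rank $n=\RM(p)\geq U(p)\geq2$.
Fix distinct $a,b\in S$ and put $D=Aab$.
By Fact~\ref{binding}(b) and Corollary~\ref{homogeneous}, $G_{a,b}$ preserves a definable set $Z\subseteq S$ with $0<\RM(Z)<n$.
Every element of $\aut_D(\U/\C)$ acts on $S$ as an element of $G_{a,b}$, and so preserves $Z$.
By Fact~\ref{binding}(a), $Z$ belongs to a $D$-definable family $(Z_c:c\in\C^m)$ of subsets of $S$.

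Consider the nonempty set
$$E=\{c\in\C^m:0<\RM(Z_c)<n\}.$$
It is definable: once $S$ is identified with a constructible set the family is constructible, and Morley rank is dimension.
It is also $D$-invariant, hence $D$-definable, and so it has a point $c\in\acl(D)$.
As $Z_c$ is infinite we can choose $z\in Z_c\setminus\acl(D)$.
Then
$$0<\RM(z/D)=\RM(z/\acl(D))\leq\RM(Z_c)<\RM(p).$$
Thus $\tp(z/Aab)$ is a nonalgebraic forking extension of $p$.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{The Borovik-Cherlin conjecture}
\label{bc}

\noindent
A generically $(n+2)$-transitive group on a set of dimension $n$ has dimension at least $n(n+2)$.
We show that a primitive algebraic group is never larger than this, and determine the case of equality.
For complex reductive groups the inequality is classical, and comes from the isotropy representation of a maximal compact subgroup.
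The proof below also uses the isotropy representation.
Unlike Section~\ref{fixed}, it needs the basic structure theory of reductive groups~\cite[Chapters~7--9]{Springer}, though not the list of simple types.

\subsection{Algebraically closed fields}
The characteristic is arbitrary, and $R_u$ denotes the unipotent radical.

\begin{proposition}
\label{dimension}
Let $G$ be a connected algebraic group and $M$ a closed subgroup of codimension $m>0$.
Suppose that $G$ acts faithfully on $Y=G/M$, and that every infinite closed normal subgroup is transitive on $Y$.
Then $\dim G\leq m(m+2)$.
If equality holds then $G$ is linear, $M$ is parabolic, and there is a bijective homomorphism of algebraic groups $G\to\PGL_{m+1}$ taking $M$ to the stabiliser of a point of $\PP^m$.
\end{proposition}

\begin{proof}
An element of $M$ that commutes with a transitive subgroup is trivial.
So if the centre of $G$ is infinite then $M=1$ and $\dim G=m$.
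We may thus assume that the centre is finite, and hence that $G$ is linear.

Let $y\in Y$ be the base point, $\rho:M\to\GL(T_yY)$ the isotropy representation, and $R=R_u(M^\circ)$.
The group $M$ acts faithfully on the local ring $\mathcal O_y$.
By Krull's intersection theorem and noetherianity it acts faithfully on some $\mathcal O_y/\mathfrak m_y^k$, and there $\ker\rho$ acts unipotently.
So $(\ker\rho)^\circ\leq R$, and
\begin{equation}
\label{levi}
\dim M-\dim R\leq\dim\rho(M)\leq m^2.
\end{equation}

Suppose $N=R_u(G)$ is nontrivial.
Then $N$ is transitive, so $G=NM$.
The connected group $NR$ is unipotent, hence nilpotent, so its centre meets $N$ in an infinite subgroup $Q$.
As $Q$ is centralised by $N$ and normalised by $M$, it is normal in $G$ and therefore transitive.
Since $R$ commutes with $Q$ we get $R=1$, and~(\ref{levi}) gives $\dim G\leq m+m^2$.

We are left with the case that $G$ is semisimple.
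For any connected linear group $L$ with Borel subgroup $B_L$ we have
$$\dim L+\dim R_u(L)=\dim B_L+\dim R_u(B_L),$$
because the roots of $L/R_u(L)$ come in opposite pairs.
Apply this to $M^\circ$ and to $G$, with a Borel subgroup of the first contained in one of the second.
We get $\dim M+\dim R\leq\dim G$, that is,
\begin{equation}
\label{radical}
\dim R\leq m,
\end{equation}
with equality only if the two Borel subgroups coincide.
Now~(\ref{levi}) and~(\ref{radical}) give $\dim G=m+\dim M\leq m^2+2m$.

Suppose equality holds.
By~(\ref{radical}), $M$ is parabolic.
It thus contains the centre of $G$, which must be trivial.
By~(\ref{levi}), $\rho$ maps a Levi subgroup $L$ of $M$ onto $\GL(T_yY)$ with finite kernel.
Let $T_0$ be a maximal torus of $L$, hence of $G$.
Its weights $\epsilon_1,\dots,\epsilon_m$ on $T_yY=\Lie G/\Lie M$ then form a basis of its rational character space, and the Weyl group of $L$ acts as the full symmetric group on this basis.
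The roots of $G$ are those of $L$ together with the $\pm\epsilon_i$.

The reflection in a root $\beta$ of $L$ transposes some $\epsilon_i$ and $\epsilon_j$, so $\epsilon_i-\epsilon_j$ is an integer multiple of $\beta$.
In particular the roots of $L$ have coordinate sum zero, and the only roots of $G$ with coordinate sum one are the $\epsilon_l$.
There is therefore no root strictly between $\epsilon_i$ and $\epsilon_j$.
As root strings are unbroken, $\beta=\pm(\epsilon_i-\epsilon_j)$.
Every transposition arises in this way.
Setting $\epsilon_0=0$, we conclude that the roots of $G$ are the $\epsilon_i-\epsilon_j$ with $0\leq i\neq j\leq m$, and that those of $M$ are the ones with $j\neq0$.
These are the roots of $\PGL_{m+1}$ and of the stabiliser of $[1:0:\dots:0]$.
The map from $G$ to its adjoint group is the required homomorphism.
\end{proof}

In the next proof, the passage to a larger stabiliser and the use of connectedness of parabolic subgroups follow~\cite{FM,KR}.

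\begin{theorem}
\label{bcacf}
Theorem~\ref{B} holds for actions definable in an algebraically closed field.
\end{theorem}

\begin{proof}
Regard $G$ as an algebraic group, and identify $S$ definably with $G/P$ for a closed subgroup $P$.
Among proper closed subgroups containing $P$ choose one, $M$, of largest dimension.
Let $m\leq n$ be its codimension and $K$ the kernel of the action on $G/M$.
Then $(G/K,M/K)$ satisfies the hypotheses of Proposition~\ref{dimension}.
Indeed, an infinite connected closed normal subgroup of $G/K$ is not contained in $M/K$, so its product with $M/K$ has larger dimension and is all of $G/K$.

The dense orbit in $(G/P)^{n+2}$ maps onto a dense orbit in $(G/M)^{n+2}$.
Hence
$$m(n+2)\leq\dim G/K\leq m(m+2).$$
So $m=n$, and we are in the equality case of Proposition~\ref{dimension}.
Since $K^\circ\leq M^\circ\leq P$, faithfulness makes $K$ finite, and so $G$ is linear.
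As $G/M$ is complete, $M$ is parabolic in $G$ and therefore connected.
Thus $M=P$ and $K=1$, and Proposition~\ref{dimension} provides the isomorphism.
\end{proof}

\subsection{Compact complex manifolds}
Like~\cite{FM}, we use the structure theorem for meromorphic groups~\cite{PS,AMS,Scanlon}.
It implies that a connected group $G$ definable in a saturated model of $\ccm$ has a definable normal subgroup $L$, definably isomorphic to a linear algebraic group over $\C$, with $G/L$ commutative.

\begin{theorem}
\label{bcccm}
Theorem~\ref{B} holds for actions definable in $\ccm$.
\end{theorem}

\begin{proof}
Take $L$ as above and fix $x\in S$.
Morley rank is additive in groups of finite Morley rank, so generic $(n+2)$-transitivity implies that $G_x$ has an orbit of rank $n$ in $S$.
The subgroup $LG_x$ is normal because $G/L$ is commutative.
Its orbits are thus permuted transitively by $G$, and all have rank $n$.
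As $G$ is connected, $S$ has Morley degree one, so there is only one such orbit.
Hence $S=LG_xx=Lx$, and $S$ is $\C$-internal.

By faithfulness and the descending chain condition, some finite tuple from $S$ has trivial stabiliser.
So $G$ is in definable bijection with a subset of a power of $S$, and is $\C$-internal too.
It follows that $(G,S)$ is definably isomorphic to an action definable in the field $\C$, to which Theorem~\ref{bcacf} applies.
\end{proof}

\end{document}
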